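\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A Short Proof Of Kelly's Theorem]{A Short Proof Of Kelly's Theorem On Arbitrary Orientations Of Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelly's theorem that, for each $\alpha>0$, minimum
semi-degree $(3/8+\alpha)n$ forces all orientations of a Hamilton cycle in
a large oriented graph on $n$ vertices. The main step repairs a random
bijection one matching at a time. The proof needs neither the Regularity
lemma nor sorting networks, treats all orientations alike, and quotes only
Hall's theorem and Hoeffding's inequality. It also gives Taylor's extension
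to robust outexpanders.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{digraph} has no loops and at most one edge from any vertex to any
other. It is an \emph{oriented graph} if no two vertices are joined in both
directions. The smallest of all the indegrees and outdegrees in a
digraph~$G$ is its \emph{minimum semi-degree}~$\delta^0(G)$.

By Dirac's theorem, a graph with $n\geq 3$ vertices and minimum degree at
least $n/2$ is Hamiltonian. Ghouila-Houri~\cite{GH} showed that the same
bound on the semi-degree gives a directed Hamilton cycle in a digraph. For
oriented graphs the right proportion is $3/8$. The lower bound comes from a
construction of H\"aggkvist~\cite{H}. Kelly, K\"uhn and Osthus~\cite{KelKO}
matched it asymptotically, and the exact threshold followed soon afterwards.

\begin{theorem}[Keevash, K\"uhn and Osthus \cite{KeeKO}]\label{thm:directed}
If $n$ is large enough, then each oriented graph $G$ of order $n$ with
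$\delta^0(G)\geq(3n-4)/8$ has a directed Hamilton cycle.
\end{theorem}

One can also prescribe the direction of each edge of the cycle. H\"aggkvist
and Thomason showed that for large $n$ all orientations appear in digraphs of
semi-degree at least $n/2+n^{5/6}$~\cite{HT1}, and in oriented graphs of
semi-degree at least $(5/12+o(1))n$~\cite{HT2}. Their conjecture that $5/12$
can be lowered to $3/8$ was proved by Kelly.

\begin{theorem}[Kelly \cite{Kelly}]\label{thm:main}
Given $\alpha>0$, there is an $n_0$ with the following property. If $G$ is an
oriented graph of order $n\geq n_0$ and $\delta^0(G)\geq(3/8+\alpha)n$, then
$G$ contains each orientation of the cycle on $n$ vertices.
\end{theorem}

Wang, Wang and Zhang~\cite{WWZ} have since obtained the sharp bound
$(3n-1)/8$, relying on the theorem of Taylor discussed below. The purpose of
this paper is to give a simple, self-contained proof of
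Theorem~\ref{thm:main}.

\subsection{Robust Expansion}

The degree condition is used only to obtain the following property. Here
$e(S,T)$ counts the edges directed from $S$ to $T$, and the two sets may
overlap.

\begin{definition}
Let $0<\eps<1$ and let $G$ be a digraph on $n$ vertices. A pair $(S,T)$ of
non-empty subsets of $V(G)$ is \emph{$\eps$-sparse} if $e(S,T)<\eps|S||T|$.
We call $G$ an \emph{$\eps$-expander} if $|S|+|T|<(1-\eps)n$ for every
$\eps$-sparse pair $(S,T)$.
\end{definition}

\begin{theorem}\label{thm:expander}
For each $0<\eps<1$, every sufficiently large $\eps$-expander contains all
orientations of a Hamilton cycle.
\end{theorem}

The definition is a one-parameter form of a notion of K\"uhn, Osthus and
Treglown~\cite{KOT}. They call a digraph on $n$ vertices a \emph{robust
$(\nu,\tau)$-outexpander} if, whenever $\tau n\leq|S|\leq(1-\tau)n$, at least
$|S|+\nu n$ vertices have $\nu n$ or more inneighbours in $S$.
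Taylor~\cite{Taylor} extended Theorem~\ref{thm:main} to robust outexpanders
of linear minimum semi-degree. By Lemma~\ref{lemma:expansion} below,
Theorem~\ref{thm:expander} implies both Kelly's theorem and Taylor's.

\subsection{Earlier Proofs}

Kelly's proof uses the Diregularity lemma (twice), the Blow-up lemma and
Theorem~\ref{thm:directed}. It has separate arguments for cycles with many
and with few changes of direction. Taylor's proof is based on Kelly's.

The simplest earlier proof that we know is the recent one of
DeBiasio~\cite{DeB}, which avoids regularity by extending the method
of~\cite{HT2}. That method covers most of $G$ by \emph{pipelines}, which are
sequences of small random sets with perfect matchings between consecutive
sets. A pipeline carries a bundle of identically oriented paths, but it
permutes their ends in an uncontrolled way. The permutation is corrected by
\emph{sorters}, which simulate Batcher's sorting network~\cite{Batcher}
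inside $G$.

We also use perfect matchings between random sets. However, our long paths
may all be oriented differently, so the cycle does not have to be organised
into bundles. Their ends may land anywhere, so nothing has to be sorted.

\subsection{Overview of the Proof}

Let $C$ be the cycle to be embedded. We prove two independent statements about
an $\eps$-expander $G$ on $n$ vertices.
\begin{itemize}
\item Every subpath of $C$ on at least $\log^2n$ vertices contains a path $Q$
for which we can set aside a set $W\subseteq V(G)$ such that \emph{any} two
vertices outside $W$ are joined by a copy of $Q$ with interior exactly $W$
(Lemma~\ref{lemma:connector}).
\item Every disjoint union of arbitrarily oriented paths, with $n$ vertices
in total and at most $n^{1/3}$ in each path, is a spanning subgraph of $G$
(Lemma~\ref{lemma:forest}).
\end{itemize}
We apply the first statement at regular intervals around $C$, and then use
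the second to embed the rest of $C$ onto the rest of $G$. No vertices are
left over and no adjustment is needed.

The main new idea is in the proof of the second statement. We take a uniformly
random bijection and correct one layer of edges at a time, by permuting the
images of their later ends along a perfect matching. The part of the
bijection that later steps look at stays exactly uniform, so errors do not
accumulate.

The first statement is proved with ladders. These, and their use together with
a logarithmic number of random pairs of vertices, are due to Lo and
Patel~\cite{LP}, who absorbed directed paths into a directed cycle in this
way. Wang, Wei and Yan~\cite{WWY} used them to absorb many directed paths
whose ends are not known in advance. We observe that ladders work for
any orientation once their rungs are placed at repetitions of one short
pattern of $C$. The idea of exploiting identically oriented subpaths is
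already present in~\cite{HT2}.

After fixing notation in Section~\ref{sec:notation}, we prove three
essentially known facts about expanders in Section~\ref{sec:tools}. The two
statements above are proved in Sections~\ref{sec:ladders}
and~\ref{sec:embedding} and combined in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

The number of vertices of a digraph $G$ is $|G|$, and $G-U$ is obtained by
deleting the vertices in $U$. The sets of outneighbours and inneighbours
of a vertex $v$ are $N^+(v)$ and $N^-(v)$, and
$N^+(Z):=\bigcup_{v\in Z}N^+(v)$. For disjoint sets $X$ and $Y$, a
\emph{perfect matching from $X$ to $Y$} is a set of disjoint edges, each
directed from $X$ to $Y$, which covers $X\cup Y$.

Paths may have any orientation. Each is read from a first vertex to a last
vertex, so each of its edges points either \emph{forwards} or
\emph{backwards}. Its \emph{length} is its number of edges, and its
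\emph{interior} is the set of its vertices other than the two ends. A
\emph{copy of $P$ from $x$ to $y$} is a path with first vertex $x$, last
vertex $y$ and the same sequence of directions as $P$.

Logarithms are natural, and always $0<\eps<1$. By $1/n\ll\eps$ we mean that
$n$ is sufficiently large in terms of $\eps$. In asymptotic notation
$\eps$ is fixed and $n\to\infty$.

\section{Expansion, Short Paths and Matchings}\label{sec:tools}

Every $\eps$-expander $G$ on $n$ vertices has the following two properties.
\begin{itemize}
\item[(E1)] $\delta^0(G)>\eps n$.
\item[(E2)] If $|U|\leq\eps n/2$, then $G-U$ is an $(\eps/2)$-expander.
\end{itemize}
The first holds because the pairs $(\{v\},V(G)\sm N^+(v))$ and
$(V(G)\sm N^-(v),\{v\})$ are $\eps$-sparse. The second holds because
$(1-\eps)n\leq(1-\eps/2)|G-U|$.

The next lemma is a standard degree count; compare~\cite{HT2,KelKO,DeB}.
Part~(ii) is needed only for Taylor's theorem.

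\begin{lemma}\label{lemma:expansion}
A digraph $G$ on $n$ vertices with $\delta^0(G)\geq\delta n$ is an
$\eps$-expander in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] $G$ is an oriented graph, $\delta=3/8+\alpha$ with
$\alpha>0$, and $\eps=\alpha/10$.
\item[{\rm(ii)}] $G$ is a robust $(\nu,\tau)$-outexpander with
$0<\nu\leq\tau<\delta$, and $\eps=\min\{\nu^2,\delta-\tau\}/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $(S,T)$ is $\eps$-sparse and $|S|+|T|\geq(1-\eps)n$. In
particular $e(S,T)<\eps n^2$. Some vertex of $S$ has fewer than $\eps n$
outneighbours in $T$, and some vertex of $T$ has fewer than $\eps n$
inneighbours in $S$. This gives the upper bound, and hence the lower bound, in
\begin{equation}\label{eq:sizes}
(\delta-2\eps)n\leq|S|,|T|\leq(1-\delta+\eps)n.
\end{equation}

(i) Let $S\sm T$, $V(G)\sm(S\cup T)$, $T\sm S$ and $S\cap T$ have sizes $an$,
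$bn$, $cn$ and $dn$ respectively. As $|S|+|T|=(1-b+d)n$, we have
$b\leq d+\eps$. Summing indegrees and outdegrees over $S\cap T$ gives
$2\delta d\leq d(1-d)+2\eps$. So $d\leq1/4$, since otherwise
$2\delta\leq3/4+8\eps$. Now~\eqref{eq:sizes} gives $a,c\geq1/8$.

Summing outdegrees over $S\sm T$ gives $\delta a\leq a^2/2+ab+\eps$, and so
$\delta\leq a/2+b+8\eps$. Summing indegrees over $T\sm S$ likewise gives
$\delta\leq c/2+b+8\eps$. Therefore
\[
\frac34+20\eps=2\delta\leq\frac{1-b-d}{2}+2b+16\eps
\leq\frac12+d+18\eps\leq\frac34+18\eps,
\]
a contradiction.

(ii) By~\eqref{eq:sizes} we have $\tau n\leq|S|\leq(1-\tau)n$. So at least
$|S|+\nu n+|T|-n\geq\nu n/2$ vertices of $T$ have $\nu n$ or more
inneighbours in $S$. Then $e(S,T)\geq\nu^2n^2/2\geq\eps n^2$, a contradiction.
\end{proof}

Expansion lets us join any two vertices by a short path of given orientation.
This argument goes back to~\cite{HT2}; see also~\cite{Taylor}.

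\begin{lemma}\label{lemma:path}
Let $G$ be an $\eps$-expander on $n$ vertices, let $P$ be a path of length
$\ell\geq1/\eps$, and let $U\subseteq V(G)$ satisfy $|U|+\ell<\eps^2n$. For
any distinct $x,y\in V(G)$ there is a copy of $P$ from $x$ to $y$ whose
interior avoids $U$.
\end{lemma}

\begin{proof}
Put $S_0:=\{x\}$. If the $i$th edge of $P$ points forwards, let $S_i$ be the
set of vertices with at least $\eps|S_{i-1}|$ inneighbours in $S_{i-1}$. If it
points backwards, use outneighbours instead. Unless $S_i=V(G)$, the sets
$S_{i-1}$ and $V(G)\sm S_i$ form an $\eps$-sparse pair in one of the two
orders, and so $|S_i|>|S_{i-1}|+\eps n$. By induction
$|S_i|\geq\min\{i\eps,1\}n$. In particular $v_\ell:=y$ lies in $S_\ell$.

For $i=\ell-1,\dots,1$ in turn, choose $v_i\in S_i$ joined to $v_{i+1}$ in the
direction required by $P$. There are at least $\eps|S_i|\geq\eps^2n$
candidates, so we can avoid $U$, $x$ and $v_{i+1},\dots,v_\ell$. Since
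$v_1\in S_1$, the path $xv_1\dots v_\ell$ is a copy of $P$.
\end{proof}

For the last lemma of this section we need a tail bound.

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
Let $X$ be a uniformly random $k$-subset of an $n$-set $V$, and let
$S\subseteq V$. For every $\lambda>0$,
\[
\Pr\bigl(|X\cap S|\geq k|S|/n+\lambda\bigr)\leq\exp(-2\lambda^2/k).
\]
\end{theorem}

The lemma is a weak form of DeBiasio's Hall-type inheritance
theorem~\cite[Theorem~1.1]{DeB}. Like that theorem, it is proved by the
fingerprint method of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lemma:matching}
Let $1/n\ll\eps$ and $\log^3n\leq k\leq n/2$. Let $G$ be an $\eps$-expander on
$n$ vertices, and let $(X,Y)$ be a uniformly random pair of disjoint
$k$-subsets of $V(G)$. With probability at least $1-1/n$ there is a perfect
matching from $X$ to $Y$.
\end{lemma}

\begin{proof}
For $Z\subseteq V(G)$ define
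\[
T_Z:=V(G)\sm N^+(Z),\qquad S_Z:=\{v\in V(G):|N^+(v)\cap T_Z|<\eps|T_Z|\}.
\]
Let $\mathcal Z$ be the family of all $Z$ with $|Z|\leq\eps^{-1}\log n$ and
$S_Z\neq\emptyset$. For $Z\in\mathcal Z$ the pair $(S_Z,T_Z)$ is
$\eps$-sparse, so $|S_Z|+|T_Z|<(1-\eps)n$.

Suppose that the matching does not exist. By Hall's theorem there are
$A\subseteq X$ and $B\subseteq Y$ with $e(A,B)=0$ and $|A|+|B|>k$. Note that
both are non-empty. Start with $Z=\emptyset$ and, as long as $A\sm S_Z$ is
non-empty, add one of its vertices to $Z$. Each step removes at least an
$\eps$-proportion of $T_Z$, while $T_Z$ always contains $B$. So we stop after
at most $\eps^{-1}\log n$ steps, with $A\subseteq S_Z$ and $B\subseteq T_Z$.
Thus some $Z\in\mathcal Z$ satisfies
\begin{equation}\label{eq:witness}
|X\cap S_Z|+|Y\cap T_Z|>k.
\end{equation}

For fixed $Z\in\mathcal Z$ the left-hand side has mean less than $(1-\eps)k$.
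So~\eqref{eq:witness} requires one of the two terms to exceed its mean by
at least $\eps k/2$. By Theorem~\ref{thm:hoeffding} this has probability at most
$2\exp(-\eps^2k/2)$. Since $|\mathcal Z|\leq\exp(O(\log^2n))$ and
$k\geq\log^3n$, a union bound completes the proof.
\end{proof}

\section{Rungs and Ladders}\label{sec:ladders}

In this section we set aside the interior of a path before we know where its
ends will be.

\begin{lemma}\label{lemma:connector}
Let $1/n\ll\eps$, let $G$ be an $\eps$-expander on $n$ vertices, and let $P$
be a path with $|P|\geq\log^2n$. Then there are a subpath $Q$ of $P$ and a
non-empty set $W\subseteq V(G)$ with $|W|=|Q|-2\leq\log^2n$ such that, for all
distinct $x,y\in V(G)\sm W$, there is a copy of $Q$ from $x$ to $y$ with
interior $W$.
\end{lemma}

\begin{proof}
We may assume that $|P|=\lceil\log^2n\rceil$. Put
\[
r:=\lceil1/\eps\rceil,\qquad t:=\lceil3\eps^{-2}\log n\rceil,\qquad h:=rt.
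\]
We shall choose only $O(\log^2n)$ vertices of $G$ in total. So
Lemma~\ref{lemma:path} always lets us join two of them, through new vertices,
by a copy of any path whose length lies between $r$ and $|P|$.

\medskip\noindent\emph{Choosing $Q$.}
Along $P$ there are $\Omega(\log^2n)$ subpaths of length $r+2$, each separated
from the next by $r$ edges. They have at most $2^{r+2}$ different
orientations, and $h=O(\log n)$. So $2h+2$ of them are copies of a single
path $I$. Call these $I_0,\dots,I_{2h+1}$, in order along $P$. Let $Q$ run
from the first vertex of $I_0$ to the last vertex of $I_{2h+1}$.

A \emph{rung} is a copy in $G$ of the path of length $r$ obtained by deleting
both ends of $I$. Let $\sigma:=+$ if the first edge of $I$ points forwards,
and $\sigma:=-$ otherwise. Let $\rho:=-$ if the last edge of $I$ points
forwards, and $\rho:=+$ otherwise. A rung $R$ from $u$ to $v$ \emph{fits} a
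pair of vertices $(a,b)$ if $u\in N^\sigma(a)$ and $v\in N^\rho(b)$. When $a$
and $b$ are distinct and outside $R$, this says that $aRb$ is a copy of $I$.

\medskip\noindent\emph{Building ladders.}
A \emph{ladder} consists of rungs $R_0,\dots,R_h$ and vertices
$a_1,b_1,\dots,a_h,b_h$, all disjoint, such that
\begin{itemize}
\item[(L1)] for every pair $(a,b)$ of vertices of $G$, some $R_i$ fits $(a,b)$;
\item[(L2)] for $1\leq j\leq h$, both $R_{j-1}$ and $R_j$ fit $(a_j,b_j)$.
\end{itemize}
If $R_i$ fits $(a,b)$, we can give it to $(a,b)$, and give $(a_j,b_j)$ the
rung $R_{j-1}$ when $j\leq i$ and the rung $R_j$ when $j>i$ (see
Figure~\ref{fig:ladder}). So a ladder has the following property.
\begin{itemize}
\item[($*$)] For every pair $(a,b)$, the rungs can be assigned bijectively to
$(a,b),(a_1,b_1),\dots,(a_h,b_h)$ so that each rung fits its pair.
\end{itemize}

\begin{figure}[ht]
\centering\footnotesize
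\begin{tikzpicture}[>=stealth,x=1.8cm,y=0.75cm,
  dot/.style={circle,fill,inner sep=1.2pt}]
\foreach \j in {0,...,4}{
  \node[dot] (u\j) at (\j,1.5) {};
  \node[dot] (v\j) at (\j,0) {};
  \draw[very thick] (u\j) -- node[right] {$R_{\j}$} (v\j);}
\foreach \j/\p/\q in {1/0/1,2/1/2,3/3/2,4/4/3}{
  \node[dot,label=above:{$a_{\j}$}] (a\j) at (\j-0.5,2.3) {};
  \node[dot,label=below:{$b_{\j}$}] (b\j) at (\j-0.5,-0.8) {};
  \draw[->,thick] (a\j) -- (u\p);
  \draw[->,thick] (v\p) -- (b\j);
  \draw[->,dotted] (a\j) -- (u\q);
  \draw[->,dotted] (v\q) -- (b\j);}
\node[dot,label=above:{$a$}] (aa) at (2,2.7) {};
\node[dot,label=below:{$b$}] (bb) at (2,-1.2) {};
\draw[->,thick] (aa) -- (u2);
\draw[->,thick] (v2) -- (bb);
\end{tikzpicture}
\caption{A ladder giving the rung $R_2$ to the pair $(a,b)$.}\label{fig:ladder}
\end{figure}

We construct a ladder that avoids any given set of $O(\log n)$ vertices. The
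rung $R_j$ will run from $u_j$ to $v_j$. First pick $u_j$ and $v_j$ for
$j=0,r,2r,\dots,tr$ independently and uniformly from $V(G)$. By~(E1), the
probability that for some pair $(a,b)$ none of these $j$ satisfies both
$u_j\in N^\sigma(a)$ and $v_j\in N^\rho(b)$ is at most
$n^2(1-\eps^2)^t\leq1/n$. The probability of picking a vertex twice, or
picking one from the given set, is $O(\log^2n/n)$. Fix a choice for which
none of this happens. This will ensure~(L1).

Next, for $j=0,r,\dots,(t-1)r$, use Lemma~\ref{lemma:path} to find paths
\[
u_j\,a_{j+1}\,u_{j+1}\dots a_{j+r}\,u_{j+r}
\quad\text{and}\quad
v_j\,b_{j+1}\,v_{j+1}\dots b_{j+r}\,v_{j+r}
\]
whose edges alternate in direction so that $u_{i-1},u_i\in N^\sigma(a_i)$ and
$v_{i-1},v_i\in N^\rho(b_i)$ for each $i$. Finally use Lemma~\ref{lemma:path}
to join $u_j$ to $v_j$ by a rung $R_j$ for each $0\leq j\leq h$. Then~(L2)
holds too, and we have a ladder on $O(\log n)$ vertices.

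\medskip\noindent\emph{Choosing $W$.}
Take two disjoint ladders. Label their pairs $(a_j,b_j)$, with $1\leq j\leq h$
for the first and $h<j\leq2h$ for the second. Pick two new vertices $b_0$ and
$a_{2h+1}$. For $0\leq j\leq2h$, use Lemma~\ref{lemma:path} to join $b_j$ to
$a_{j+1}$ by a copy $L_j$ of the subpath of $Q$ from the last vertex of $I_j$
to the first vertex of $I_{j+1}$. Let $W$ consist of the vertices of the two
ladders and of the paths $L_j$.

Given distinct $x,y\notin W$, put $a_0:=x$ and $b_{2h+1}:=y$. Apply~($*$) to the
first ladder with the pair $(a_0,b_0)$, and to the second with
$(a_{2h+1},b_{2h+1})$. This joins $a_j$ to $b_j$ by a copy of $I_j$ for every
$0\leq j\leq2h+1$, and uses each rung exactly once. Together with the $L_j$,
these paths form a copy of $Q$ from $x$ to $y$ with interior $W$.
\end{proof}

\section{An exact embedding lemma}\label{sec:embedding}

We now show that an expander can be partitioned into short paths of any
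prescribed lengths and orientations.

\begin{lemma}\label{lemma:forest}
Let $1/n\ll\eps$ and let $G$ be an $\eps$-expander on $n$ vertices. Let $F$ be
a vertex-disjoint union of paths, each on at most $n^{1/3}$ vertices, with
$|F|=n$. Then $G$ contains a copy of $F$.
\end{lemma}

\begin{proof}
The $j$th edge of a path of $F$ has \emph{position} $j$. The \emph{type} of an
edge is its position together with its direction (forwards or backwards). So
there are at most $2n^{1/3}$ types. As long as some type is present but has
fewer than $\log^3n$ edges, remove from $F$ all paths containing an edge of
that type. This happens at most once for each type, so at most
$2n^{2/3}\log^3n=o(n)$ vertices are removed. By~(E1) we can embed the removed
paths greedily and disjointly in $G$. Let $F'$ and $G'$ be what is left of $F$
and $G$. Then $|F'|=|G'|$, and $G'$ is an $(\eps/2)$-expander by~(E2).

The edges of each type present in $F'$ form a matching of size at least
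$\log^3n$. List these matchings as $M_1,\dots,M_q$ in non-decreasing order of
position. Each edge has an earlier and a later end along its path. Let $A_i$
be the set of earlier ends and $B_i$ the set of later ends of the edges in
$M_i$. The sets $A_i$ are pairwise disjoint, as are the sets $B_i$. By our
ordering, $B_i$ is also disjoint from $A_1\cup\dots\cup A_i$. Put
\[
D_i:=V(F')\sm(A_1\cup\dots\cup A_i)\qquad(0\leq i\leq q),
\]
so that $A_i\cup B_i\subseteq D_{i-1}$.

For each $i$ and each pair $(X,Y)$ of disjoint subsets of $V(G')$ of size
$|M_i|$, fix in advance a bijection $\mu_{i,X,Y}\colon X\to Y$. Whenever
possible, take it to be given by a perfect matching of $G'$, from $X$ to $Y$
if the edges of $M_i$ point forwards and from $Y$ to $X$ if they point
backwards.

Let $f_0\colon V(F')\to V(G')$ be a uniformly random bijection. At step
$i=1,\dots,q$, put $X_i:=f_{i-1}(A_i)$ and $Y_i:=f_{i-1}(B_i)$. Let $f_i$ agree
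with $f_{i-1}$ outside $B_i$, and for each edge of $M_i$ with ends $a\in A_i$
and $b\in B_i$ set
\begin{equation}\label{eq:update}
f_i(b):=\mu_{i,X_i,Y_i}\bigl(f_{i-1}(a)\bigr).
\end{equation}
This only permutes the images of the vertices in $B_i$, so $f_i$ is again a
bijection. Say that step $i$ \emph{succeeds} if the required perfect matching
between $X_i$ and $Y_i$ exists. In that case $f_i$ maps the edges of $M_i$ to
edges of $G'$, respecting directions. So does $f_q$, since no $B_j$ with $j>i$
meets $A_i\cup B_i$. Hence it suffices to show that with positive probability
all steps succeed. Note that $f_i$ is defined whether or not they do.

\begin{claim}
For $0\leq i\leq q$, the restriction of $f_i$ to $D_i$ is a uniformly random
injection from $D_i$ to $V(G')$.
\end{claim}

This is clear for $i=0$. Suppose that it holds for $i-1$, and note that
$D_{i-1}$ is the disjoint union of $A_i$, $B_i$ and $D_i\sm B_i$. Condition on
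the sets $X_i$ and $Y_i$ and on the values of $f_{i-1}$ on $D_i\sm B_i$. Then
$f_{i-1}|_{A_i}$ is a uniformly random bijection onto $X_i$, and
$f_{i-1}|_{B_i}$ is a uniformly random bijection onto $Y_i$. The conditioning
determines $\mu_{i,X_i,Y_i}$. So by~\eqref{eq:update}, $f_i|_{B_i}$ is obtained
by composing $f_{i-1}|_{A_i}$ with fixed bijections $B_i\to A_i$ and
$X_i\to Y_i$, and it too is a uniformly random bijection onto $Y_i$. As $f_i$
and $f_{i-1}$ agree on $D_i\sm B_i$, their restrictions to $D_i$ have the same
distribution. This proves the claim.

Since $A_i\cup B_i\subseteq D_{i-1}$, the claim shows that $(X_i,Y_i)$ is a
uniformly random pair of disjoint subsets of $V(G')$ of size $|M_i|$. By
Lemma~\ref{lemma:matching}, applied in $G'$ to $(X_i,Y_i)$ or to $(Y_i,X_i)$,
step $i$ fails with probability at most $1/|G'|$. As $q\leq2n^{1/3}<|G'|$,
with positive probability no step fails.
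\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:expander}}\label{sec:proof}

By Lemma~\ref{lemma:expansion}(i) it is enough to prove
Theorem~\ref{thm:expander}. Let $1/n\ll\eps$, let $G$ be an $\eps$-expander on
$n$ vertices, and let $C$ be any orientation of the cycle on $n$ vertices.

\subsection{Preparing $G$ and $C$}

Put $\ell:=\lceil n^{1/4}\rceil$. Cover $V(C)$ by vertex-disjoint subpaths
$P_1,\dots,P_m$ of $C$, each with between $\ell$ and $2\ell$ vertices. For
$i=1,\dots,m$ in turn, apply Lemma~\ref{lemma:connector} to $P_i$ and
$G-(W_1\cup\dots\cup W_{i-1})$ to obtain a subpath $Q_i$ and a set $W_i$. The
sets $W_i$ contain at most $n^{3/4}\log^2n=o(n)$ vertices altogether. So
by~(E2) each of these digraphs is an $(\eps/2)$-expander, as is
$G^*:=G-(W_1\cup\dots\cup W_m)$.

\subsection{Finding a copy of $C$ in $G$}

Let $F$ be obtained from $C$ by deleting the interiors of $Q_1,\dots,Q_m$.
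Then $|F|=|G^*|$, and $F$ is a disjoint union of paths, each on at most
$4\ell\leq|G^*|^{1/3}$ vertices. By Lemma~\ref{lemma:forest} we can embed $F$
in $G^*$. For each $i$, the two ends of $Q_i$ belong to $F$ and are mapped to
distinct vertices of $G^*$. Join these by a copy of $Q_i$ with interior $W_i$.
The sets $W_i$ are disjoint from one another and from $V(G^*)$, so the result
is a copy of $C$ in $G$. \qed

\end{document}
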